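\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exponential lower bounds for WalkSAT on locked constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Guidetti and Young indicate that WalkSAT needs a time exponential
in the number of bits $N$ on several random problems, and that XORSAT, which is
in P, is the hardest of them. We prove three results of this kind. For all four
of their locked ensembles, and for every noise, a run of $O(N)$ flips succeeds
with exponentially small probability. For 3-regular 3-XORSAT the time is
exponential for runs of any length when the noise exceeds $27/32$; the previous
proof for this family needed at least six bits per clause. For wide clauses we
prove, at every fixed positive noise and for runs of any length, that a random
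XORSAT ensemble is exponentially harder than locked 1-in-$K$ SAT.
\end{abstract}
\maketitle

\section{Introduction}

The complexity class of a problem says little about how a particular heuristic
will perform on it. XORSAT is a good example. Gaussian elimination solves it in
polynomial time, but local search seems to find it harder than many NP-complete
problems. Among the most widely used local search methods is
WalkSAT~\cite{SKC}, which mixes greedy moves with random ones in a proportion
set by a noise parameter $p$.

Guidetti and Young~\cite{GY} ran WalkSAT on five ensembles at the
satisfiability threshold. Four of them are ``locked'' in the sense of
Zdeborov\'a and M\'ezard~\cite{ZM}. The median number of flips fitted
$Ae^{\mu N}$ in every case, with both default and optimized noise, and $\mu$ was
largest for 3-regular 3-XORSAT. These conclusions rest on fits at finite $N$.
Approximate theories~\cite{SM,BHW,BRS} also give exponential times, which they
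obtain from the small probability of success in $O(N)$ flips.

Rigorous lower bounds mostly concern the pure random walk, $p=1$. The closest to
our work is that of Kaski~\cite{Kaski}. He proved that its expected time on
random $K$-regular $K$-XORSAT is exponential for $K\ge6$, and remarked that a
small energy bias can be tolerated at large $K$. Other bounds for the pure walk
cover dense planted 3-SAT~\cite{AB}, random $K$-SAT at large $K$~\cite{CHH},
XORSAT instances satisfying a drift condition~\cite{IBM}, and specially
constructed formulas~\cite{GHJ}. Greedy moves have been treated on hand-built
formulas~\cite{Hirsch}. We know of no proof for WalkSAT on any ensemble of
Ref.~\cite{GY}, at any noise.

Here we give such proofs, with the greedy moves included. Their scope is shown
in Table~\ref{tab:summary}. Each theorem restricts one of three things: the
length of a run, the noise, or the width of the clauses. We have not been able
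to remove all three restrictions at once.

Section~\ref{sec:models} defines the ensembles. The theorems are stated and
proved in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} discusses what
is left open.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline\hline
Theorem & models & noise & length of a run\\
\hline
1 & all four locked ensembles of Ref.~\cite{GY} & any, even tuned per instance & $O(N)$, with restarts\\
2 & 3-regular 3-XORSAT & $p>27/32$ & unlimited\\
3 & XORSAT against 1-in-$K$ SAT, large $K$ & any fixed $p>0$ & unlimited\\
\hline\hline
\end{tabular}
\caption{Scope of the results.}
\label{tab:summary}
\end{table}

\section{Models}
\label{sec:models}

An instance has $N$ bits and $M$ clauses, with $M/N\to\alpha$. Each clause has
$K$ slots, so there are $L=KM$ slots in all. Bit $i$ has $d_i\ge2$ half-edges,
where $\sum_id_i=L$, and the half-edges are matched to the slots uniformly at
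random. The mean degree is $\ell=K\alpha$. The energy $E(x)$ is the number of
clauses violated by the assignment $x$.

We regard the degrees as given. We assume that their empirical distribution
tends to a limit $P_d$, and that
\begin{equation}
\sum_i d_ie^{d_i}\le C_0N
\label{tail}
\end{equation}
for a constant $C_0$. The truncated Poisson distribution is
$P_d=\lambda^d/[d!\,(e^\lambda-1-\lambda)]$ for $d\ge2$, with $\lambda$ fixed by
$\ell$. Degrees drawn from it, conditioned on their sum, satisfy both
assumptions with probability tending to one.

An event is \emph{exponentially unlikely} if its probability is at most
$e^{-cN}$ for some $c>0$ and all large $N$. We keep only \emph{simple}
instances, in which no clause contains a bit twice. These have probability
bounded away from zero~\cite{Janson}, so exponentially unlikely events remain so
after this conditioning.

Reference~\cite{GY} also conditions on a unique satisfying assignment (USA). Our
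theorems do not need this. They carry over to USA instances provided that these
are not exponentially rare, as the data of Ref.~\cite{GY} indicate for all four
locked ensembles.

\subsection{Locked 1-in-3 SAT and locked 2-in-4 SAT}

A 1-in-3 clause requires exactly one of its three bits to be 1, and a 2-in-4
clause requires exactly two of its four. The degrees are truncated Poisson. As
in Ref.~\cite{GY} we take $\alpha=0.789$ and $\alpha=0.707$ respectively, which
give $\lambda\simeq0.9440$ and $\lambda\simeq1.85$.

\subsection{XORSAT}

A clause requires the sum of its bits modulo 2 to equal a parity bit, which is
chosen uniformly and independently for each clause. We take $M=N$ and $K=3$. In
\emph{3-regular 3-XORSAT} every degree is 3. In \emph{3-XORSAT} the degrees are
truncated Poisson with mean 3, so that $\lambda\simeq2.15$.

\subsection{Wide clauses}

For large odd $K$ we use two XORSAT ensembles with $M=N$. In the
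\emph{$K$-regular} ensemble every degree is $K$. In the \emph{two-degree}
ensemble there are $N/3$ light bits of degree 3 and $2N/3$ heavy bits of degree
$3(K-1)/2$. Each clause contains one light bit, and its other $K-1$ slots are
matched at random to the heavy half-edges. This ensemble is chosen because it
makes the greedy moves tractable. We compare both with 1-in-$K$ SAT.

\section{Results}
\label{sec:results}

WalkSAT works on a conjunctive normal form (cnf), in which each clause is
replaced by a fixed list of $R$ cnf clauses on the same bits. For XORSAT we use
the standard list of $2^{K-1}$. For 1-in-$K$ SAT at large $K$ we use the OR of
all the bits together with $\lnot x_i\lor\lnot x_j$ for every pair. For 1-in-3
and 2-in-4 SAT any list will do.

A run starts from a uniformly random assignment. Each step picks a violated cnf
clause uniformly and flips one of its bits. The \emph{break count} of a bit is
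the number of satisfied cnf clauses that flipping it would violate. Under the
\emph{plain rule}, described in Ref.~\cite{GY}, the bit is chosen uniformly with
probability $p$. Otherwise it is chosen to minimize the break count, with ties
broken uniformly. The \emph{freebie rule}~\cite{SKC} is the same, except that
the greedy choice is always made when some bit of the cnf clause has break count
zero.

We write $h$ for the binary entropy in natural units and $\langle\cdot\rangle$
for an expectation.

\begin{theorem}
Take locked 1-in-3 SAT, locked 2-in-4 SAT, 3-XORSAT or 3-regular 3-XORSAT, and
fix $\tau>0$. There is a $c>0$ such that, for large $N$, all but a fraction
$e^{-cN}$ of the instances have the following property. Under either rule and
for every $p\in[0,1]$, a run of $\tau N$ flips finds a solution with probability
at most $e^{-cN}$.
\end{theorem}

Thus WalkSAT with any linear cutoff needs exponentially many restarts, even if
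the noise is optimized for each instance.

\begin{theorem}
Fix $p_0>27/32$. There is a $c>0$ such that, for large $N$, the following holds
for 3-regular 3-XORSAT on all but a fraction $e^{-cN}$ of the graphs. For any
parity bits, either rule, any $p\ge p_0$ and any $T\ge1$, a run finds a solution
within $T$ flips with probability at most $Te^{-cN}$.
\end{theorem}

The bound is linear in $T$, so no restart schedule can avoid an exponential
time.

\begin{theorem}
Use the plain rule without restarts, and fix $p\in(0,1]$ and $\epsilon>0$. The
following hold for all sufficiently large odd $K$, as $N\to\infty$. In (a) and
(b) the parity bits are arbitrary, and exceptions are exponentially unlikely.
\begin{enumerate}
\item[(a)] Two-degree XORSAT takes more than $e^{N/100}$ flips.
\item[(b)] If $p>1/2$, then $K$-regular XORSAT takes more than
$e^{(\mu_p-\epsilon)N}$ flips, where $\mu_p=[\ln2-h(p)]/p$.
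\item[(c)] Every satisfiable 1-in-$K$ instance with no unused bits and
$M\le3N\ln K/K$ is solved in at most $e^{\epsilon N}$ flips on average.
\end{enumerate}
\end{theorem}

We show below that the densities in (c) include the whole satisfiable phase of
locked 1-in-$K$ SAT. So for wide clauses the problem in P is provably the harder
one, including at the default noise $p=1/2$. Also, $\mu_1=\ln2$ is the exponent
of exhaustive search.

We shall often use the following \emph{shuffling estimate}. A uniformly shuffled
string of $n$ bits is distributed like $n$ independent bits of the same mean,
conditioned on their sum. The conditioning event has probability at least
$1/(n+1)$. Hence a probability computed for independent bits is an upper bound,
up to a factor $n+1$.

\subsection{Arbitrary noise: proof of Theorem 1}

We use the overlap gap method of Gamarnik and Sudan~\cite{GS}, in its ensemble
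form~\cite{CGPR}. Yung~\cite{Yung} applied overlap gaps to sequential algorithms
for XORSAT. The work here is to establish a gap for the locked ensembles, and to
show that WalkSAT is stable although the degrees are unbounded.

\emph{A path of instances.} Generate the matching as follows. Start from a fixed
arrangement of the half-edges. For $j=L,L-1,\dots,1$, swap the contents of slot
$j$ and of a uniformly chosen slot $U_j\le j$. Changing one $U_j$ alters at most
three slots of the result.

Divide the clauses into $m$ consecutive blocks of nearly equal size. Let $G_0$
be a random instance. Obtain $G_k$ from $G_{k-1}$ by redrawing the $U_j$ and the
parity bits of block $k$. Then:
\begin{itemize}
\item consecutive instances differ in at most $(3K+1)\lceil M/m\rceil$ clauses;
\item $G_0$ and $G_k$ share all clauses outside the first $k$ blocks, and the
half-edges inside those blocks are reshuffled uniformly;
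\item $G_0$ and $G_m$ are independent.
\end{itemize}
Let $E_k$ be the energy in $G_k$. We measure distance by the fraction of
half-edges that differ,
\[
w(x,x')=L^{-1}\sum_{i:\,x_i\ne x'_i}d_i .
\]

\begin{lemma}
\label{gap}
There are $w_0,\zeta,\gamma>0$, depending only on the model, for which the
following events are exponentially unlikely.
\begin{enumerate}
\item[(a)] For a given $k$, there are $x,x'$ with $E_0(x)\le\gamma N$,
$E_k(x')\le\gamma N$ and $w_0\le w(x,x')\le w_0+\zeta$.
\item[(b)] For a given $x$, there is an $x'$ with $E_m(x')\le\gamma N$ and
$w(x,x')\le w_0+\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the largest probability with which independent, identically
distributed bits satisfy a clause. It is $4/9$ for 1-in-3, $3/8$ for 2-in-4 and
$1/2$ for XORSAT.

(a) We bound the expected number of pairs by $e^{sN+o(N)}$, first for $\gamma=0$
and distance $w$.

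Consider 1-in-3 and 2-in-4 SAT. Label each bit, and its half-edges, by
$a=(x_i,x_i')$. Let $\nu_a$ be the frequency of label $a$ among the half-edges.
The clauses fix the fraction of half-edges on which each assignment is 1, so
$w=\nu_{01}+\nu_{10}$ determines $\nu$. For any $z_a>0$, the number of pairs with
these frequencies is at most
$\prod_i(\sum_az_a^{d_i})\prod_az_a^{-L\nu_a}$. For a given pair, each
arrangement of the labels in the slots of $G_0$ has probability
$e^{-LH(\nu)+o(N)}$, where $H$ is the entropy.

To count the allowed arrangements, give a weight $y>0$ to each slot where $x$
and $x'$ differ, and divide the total by $y^{wL}$. A shared clause contributes
\[
Z=3+6y^2\quad\text{(1-in-3)},\qquad Z=6(1+4y^2+y^4)\quad\text{(2-in-4)}.
\]
In a reshuffled clause of $G_0$ only $x$ is constrained. This gives
$n_s(1+y)^K$, where $n_s=3$ or $6$ is the number of satisfying patterns. By the
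shuffling estimate, $x'$ then satisfies the reshuffled clauses of $G_k$ with
probability at most $q$ per clause, up to an overall factor $L+1$. So such a
clause contributes $Z'=qn_s(1+y)^K$. If $Z'\le Z$ we may take, for every $k$,
\begin{equation}
s=\sum_dP_d\ln\sum_az_a^d-\ell\sum_a\nu_a\ln z_a-\ell H(\nu)
+\alpha\ln Z-\ell w\ln y .
\label{s}
\end{equation}

For 1-in-3 SAT, where $\ell=2.367$, choose $w_0=1/6$. Then
$(\nu_{00},\nu_{01},\nu_{10},\nu_{11})=(\frac7{12},\frac1{12},\frac1{12},\frac14)$.
Take $z_{00}=1$, $z_{01}=z_{10}=0.45$, $z_{11}=0.72$ and $y=6^{-1/2}$, so that
$Z=4$ and $Z'<3.73$. The first sum in Eq.~\eqref{s} is found from
\[
\begin{array}{c|ccccc}
d&2&3&4&5&\ge6\\ \hline
P_d&0.7115&0.2239&0.0528&0.0100&0.0018\\
\ln\sum_az_a^d&0.6541&0.4418&0.3007&0.2073&<0.145
\end{array}
\]
and the five terms of Eq.~\eqref{s}, to four decimals, give
\[
0.5825+0.5094-2.5449+1.0938+0.3534<-0.005 .
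\]

For 2-in-4 SAT take $z_{00}=z_{11}=1$ and $z_{01}=z_{10}=z$. Equation~\eqref{s}
becomes
\begin{equation}
s=s_1+\sum_dP_d\ln(1+z^d)-\ell h(w)-\ell w\ln(zy)+\alpha\ln B(y),
\label{ssym}
\end{equation}
with $B=1+4y^2+y^4$ and $s_1=\ln2+0.707\ln(3/8)<0$.

For XORSAT we sum over the $2^N$ choices of $x$, and label a bit only by whether
$x$ and $x'$ differ there. After averaging over the parity bits, a shared clause
contributes $Z=(1+3y^2)/2$ and a reshuffled one contributes $Z'=(1+y)^3/4$. This
gives Eq.~\eqref{ssym} with $B=1+3y^2$ and $s_1=0$.

In both cases $Z'\le Z$ for small $y$. Putting $z=\sqrt{2w}$ and $y=\sqrt{w/2}$
gives
\[
s=s_1+(2P_2-\ell/2)\,w+O(w^{3/2}).
\]
For the regular model $P_2=0$. For the other two,
$2P_2/\ell=\lambda/(e^\lambda-1)$, which is less than $1/2$ because
$\lambda>1.3$. Hence $s<0$ at some small $w_0<0.1$.

Now let $\gamma>0$. At most $2\gamma N$ clauses are exempted. Choosing them, and
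replacing their weights by constants, changes $s$ by $O(\gamma\ln(1/\gamma))$.
The frequencies $\nu$ move by $O(\gamma+\zeta)$ and take polynomially many
values. So $s$ stays negative for small $\gamma$ and $\zeta$, and Markov's
inequality proves (a).

(b) Fix a small $\delta>0$. By the shuffling estimate and the Chernoff bound, it
is exponentially unlikely that $x$ violates fewer than $(1-q-\delta)M$ clauses of
$G_m$. Any of these clauses that $x'$ satisfies contains a slot where $x$ and
$x'$ differ. Hence $w(x,x')\ge(1-q-\delta)/K-\gamma N/L$. The values of $(1-q)/K$
are $5/27$, $5/32$ and $1/6$, and each exceeds the corresponding $w_0$.
\end{proof}

\emph{Coupling the runs.} At each \emph{tick}, draw one of the $RM$ cnf clauses
uniformly, together with a random number for choosing the bit. Make the WalkSAT
move if that cnf clause is violated, and otherwise do nothing. The flips made in
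this way are exactly a run of WalkSAT. We use the same initial assignment and
the same draws, denoted together by $\omega$, on every $G_k$.

\begin{lemma}
\label{stable}
Given $\zeta,A>0$, there is an $m$, independent of $p$, with the following
property. For each $k$, it is exponentially unlikely that $G_{k-1}$ and $G_k$ are
simple and their runs get more than $\zeta$ apart within $AN$ ticks.
\end{lemma}

\begin{proof}
Let $S$ be a set of $n$ bits with total degree $v$. Equation~\eqref{tail} and
Jensen's inequality give
\begin{equation}
v\le n\ln(C_0N/n).
\label{vol}
\end{equation}
Let $\Gamma(S)$ be the set of clauses that share a bit with some clause meeting
$S$. We claim that there is a constant $C$ such that, for any fixed $\rho_0>0$,
\begin{equation}
|\Gamma(S)|\le Cn\ln(eN/n)\quad\text{for all $S$ with }n\ge\rho_0N,
\label{nbhd}
\end{equation}
apart from an exponentially unlikely event.

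If $v>L/2$ then $|\Gamma(S)|\le M<v$, and Eq.~\eqref{vol} suffices. Otherwise,
condition on the slots occupied by $S$. The clauses meeting $S$ have at most
$Kv$ other slots, which hold a sample drawn without replacement from at least
$N$ remaining half-edges. Let $X$ be the sum over these slots of the degree of
the bit found there, so that $|\Gamma(S)|\le v+X$. Sampling with replacement can
only increase $\langle e^X\rangle$~\cite{Hoeffding}, so
$\langle e^X\rangle\le C_0^{Kv}$. Hence $X>Kv\ln C_0+2n\ln(eN/n)$ has probability
at most $(eN/n)^{-2n}$. There are at most $(eN/n)^n$ sets of size $n$, and the
claim follows.

Fix the two instances, with Eq.~\eqref{nbhd} holding in $G_k$. Initially let $S$
contain every bit that lies in an altered clause of either instance. For large
$m$ we can pad $S$ to size $\lceil\rho_0N\rceil$. Whenever a tick falls on a
clause in $\Gamma(S)$, add to $S$ the bits, at most two, that the runs flip. At
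any other tick the runs see the same clause, values and break counts, and so make
the same move. The runs therefore always agree outside $S$.

Put $\rho_i=2^i\rho_0$. While $|S|\le2\rho_iN$, a tick enlarges $S$ with
probability at most $C'\rho_i\ln(e/\rho_i)$, where $C'$ is a constant. To grow
from $\rho_iN+2$ to more than $2\rho_iN$ takes at least $\rho_iN/3$ such ticks.
By the Chernoff bound, this is exponentially unlikely to happen within
$N/[6C'\ln(e/\rho_i)]$ ticks.

Choose $\rho_*$ so that, by Eq.~\eqref{vol}, any $\rho_*N$ bits have total degree
at most $\zeta L$. The sum of $1/\ln(e/\rho_i)$ over the scales with
$2\rho_i\le\rho_*$ diverges like a harmonic series as $\rho_0\to0$. For small
enough $\rho_0$, then, $S$ needs more than $AN$ ticks to exceed size $\rho_*N$.
\end{proof}

The next lemma is a version of the positive correlation argument of Huang and
Sellke~\cite{HS}.

\begin{lemma}
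\label{corr}
If an event depending on $(G_0,\omega)$ has probability $\pi$, then it holds for
all of $(G_0,\omega),\dots,(G_m,\omega)$ with probability at least $\pi^{m+1}$.
\end{lemma}

\begin{proof}
By Jensen's inequality it is enough to treat fixed $\omega$. Define a second law
$Q$ for the path, by drawing $G_0$ conditioned on the event and redrawing each
block conditioned on the event continuing to hold. Under $Q$, every $G_k$ has the
conditioned law. Let $\pi_k$ be the probability of the event given the blocks
other than $k$ at step $k$. Then $\langle1/\pi_k\rangle_Q\le1/\pi$, and so
$\langle\ln\pi_k\rangle_Q\ge\ln\pi$. The required probability is
$\langle\pi\prod_k\pi_k\rangle_Q\ge\pi^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Fix $p$ and put $T=\lceil2\tau RM/\gamma\rceil$. For $t\le T$, let $\pi$ be the
probability that the instance is simple and that $E\le\gamma N$ at tick $t$.
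Suppose this happens on every $G_k$, and call the assignments
$x^{(0)},\dots,x^{(m)}$.

Note that $x^{(0)}$ is independent of $G_m$. Outside exponentially unlikely
events, Lemma~\ref{gap}(b) gives $w(x^{(0)},x^{(m)})>w_0+\zeta$, while
Lemma~\ref{stable} bounds each step of the sequence by $\zeta$. Some
$w(x^{(0)},x^{(k)})$ then lies in $[w_0,w_0+\zeta]$, which is exponentially
unlikely by Lemma~\ref{gap}(a). By Lemma~\ref{corr}, $\pi^{m+1}$ is exponentially
small, and hence so is $\pi$.

Summing over $t$, it is exponentially unlikely that $E\le\gamma N$ at any tick up
to $T$. While $E>\gamma N$, a tick produces a flip with probability at least
$\gamma N/(RM)$. So, except with probability $e^{-\tau N/4}$, the first $\tau N$
flips are over by tick $T$. This bounds the success probability averaged over
instances, with constants that do not depend on $p$.

Markov's inequality and a union bound now prove the theorem when $p$ is $1/2$ or
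a multiple of $1/N$. Round any other $p$ towards $1/2$ to such a value $p'$. The
probability of each move at $p$ is at most $1+3/N$ times that at $p'$, so the
success probability is larger by a factor of at most $e^{3\tau}$.
\end{proof}

\subsection{Runs of any length: proof of Theorem 2}

We need a standard drift estimate~\cite{Hajek}.

\begin{lemma}
\label{drift}
Suppose that $V$ changes by at most $B$ per step, and that the conditional
expectation of $e^{-\theta\Delta V}$ is at most 1 whenever $V_1\le V\le V_2$,
where $\theta>0$. If $V$ starts above $V_2$, it falls below $V_1$ within $T$
steps with probability at most $Te^{-\theta(V_2-V_1-B)}$.
\end{lemma}

\begin{proof}
There are at most $T$ entries into the interval from above, each at a height of
at least $V_2-B$. After each one, $e^{-\theta V}$ is a supermartingale until $V$
leaves the interval. Apply optional stopping.
\end{proof}

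Kaski~\cite{Kaski} combined expansion with the drift of the Hamming distance. For
$K=3$ that drift can vanish to leading order even at $p=1$, so we use a different
function.

Fix a solution, and call a bit \emph{wrong} if it differs from that solution and
\emph{right} otherwise. The \emph{type} of a clause is its number of wrong bits,
so types 1 and 3 are violated. Let $n_2$ and $n_3$ count the clauses of types 2
and 3. For a bit $i$, let $a_i$, $b_i$ and $t_i$ count its clauses of types 1, 2
and 3.

The \emph{class} of a wrong bit is $(b_i,t_i)$. Wrong bits of class $(0,0)$ are
\emph{isolated}, and $W$ denotes the set of all other wrong bits. Let $m_1$ and
$m_2$ count the bits of classes $(1,0)$ and $(2,0)$, and put $Y=|W|-m_1-m_2$. Our
function is
\[
V=n_2+\beta Y,
\]
where $\beta\in(0,1/2]$ is chosen below. It vanishes at the solution. Since
$2n_2+3n_3\le3|W|$ and $m_1+m_2\le2n_2$, we have
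\begin{equation}
\beta|W|\le V\le2|W|.
\label{VW}
\end{equation}

Let $P_c(i)$ be the probability of flipping bit $i$ once clause $c$ has been
picked, and let $\Delta_if$ be the change in $f$ caused by that flip. The mean
change of $f$ in one step is $\mathcal Df/E$, where
\[
\mathcal Df=\sum_{c\text{ violated}}\ \sum_{i\in c}P_c(i)\,\Delta_if .
\]
The break count of a bit is its number of satisfied clauses, which is at most 2
for a bit in a violated clause. So under either rule,
\begin{equation}
P_c(i)\le\tfrac13\ \text{ if the break count is 2},\qquad
P_c(i)\le1-\tfrac23p_0\ \text{ if it is 1}.
\label{rule}
\end{equation}

\emph{Drift of $n_2$.} A wrong bit has break count $b_i$ and
$\Delta_in_2=t_i-b_i$. A right bit has break count $3-a_j$ and
$\Delta_jn_2=a_j-b_j$. For a right bit in a violated clause this change is at
least 1, unless $a_j=1$ and $b_j\ge1$. We call such a bit a \emph{bridge}. A
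bridge has break count 2, and lies in exactly one clause of type 1. Therefore a
type 1 clause $c$ with wrong bit $i$ contributes at least
\begin{equation}
1-P_c(i)\,(1+b_i-t_i)-\tfrac13\sum_{\text{bridges }j\in c}b_j
\label{type1}
\end{equation}
to $\mathcal Dn_2$. In a type 3 clause, only bits of class $(2,1)$ have
$\Delta_in_2<0$, and each contributes at least $-1/3$.

Isolated bits need separate treatment. Under the freebie rule, a clause
containing an isolated bit flips only bits of break count zero, and so makes a
non-negative contribution. We discard these clauses and the bridges in them.
Under the plain rule, an isolated bit has $P_c(i)\le1-2p_0/3$, and we discard it
only if none of its clauses contains a bridge. Let $I$ be the set of remaining
isolated bits, and $J$ the set of remaining bridges.

Collecting the contributions by wrong bit, and using Eqs.~\eqref{rule} and
\eqref{type1}, gives
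\begin{equation}
\mathcal Dn_2\ge\sum_{i\in W\cup I}g_i-\tfrac13\sum_{j\in J}b_j ,
\label{Dn2}
\end{equation}
with $g_i$ as in Table~\ref{tab:classes}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
$(b,t)$&$(0,0)$&$(1,0)$&$(2,0)$&$(3,0)$&$(0,1)$&$(1,1)$&$(2,1)$&$(0,2)$&$(1,2)$&$(0,3)$\\
\hline
$g$&$2p_0$&$8p_0/3-2$&0&0&2&0&$-1/3$&0&0&0\\
$\chi$&1&$1/2$&0&$-1/2$&$1/3$&$-1/6$&$-2/3$&$-1/3$&$-5/6$&$-1$\\
\hline\hline
\end{tabular}
\caption{The lower bound $g$ on the drift due to a wrong bit, and its share
$\chi=1-b/2-2t/3$ of the Euler characteristic.}
\label{tab:classes}
\end{table}

\emph{Paying for the negative terms.} Consider the bipartite graph of bits and
clauses. Take the subgraph induced by the bits in $W\cup I\cup J$, the clauses of
types 2 and 3, and the type 1 clauses that contain a bit of $J$. Each type 2
clause has only one right bit, so $|I|\le|J|\le n_2$. The number $v$ of vertices
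of the subgraph therefore satisfies $|W|\le v\le7|W|$. Its number of vertices
minus its number of edges is
\[
|W|+|I|-n_2-2n_3-\sum_{j\in J}b_j=\sum_{i\in W\cup I}\chi_i-\sum_{j\in J}b_j .
\]

Small subgraphs are nearly forests. To see this, choose $v$ vertices and then
choose which slots of the selected clauses point to selected bits. The expected
number of sets of $v$ vertices spanning at least $(1+\varepsilon)v$ edges is at
most
\[
(2eN/v)^v\,8^v\,(v/N)^{(1+\varepsilon)v}=[16e\,(v/N)^\varepsilon]^v .
\]
This is at most $e^{-v}$ once $v/N$ is small enough. So for any $\varepsilon>0$
there is a small $\eta>0$ such that, apart from an exponentially unlikely set of
graphs, no such set has $\eta N/2\le v\le14\eta N/\beta$. By Eq.~\eqref{VW},
every assignment with $\eta N\le V\le2\eta N$ then satisfies
\begin{equation}
\sum_{j\in J}b_j\le\sum_{i\in W\cup I}\chi_i+7\varepsilon|W|.
\label{euler}
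\end{equation}

Since $p_0>27/32$, we can choose $\kappa$ with $1/2<\kappa<16p_0/3-4$.
Table~\ref{tab:classes} shows that $g-\kappa\chi$ is zero for class $(2,0)$, and
is at least some $\sigma>0$ for every other class. The two limits on $\kappa$
come from the classes $(2,1)$ and $(1,0)$. Replacing $1/3$ by $\kappa$ in
Eq.~\eqref{Dn2} and using Eq.~\eqref{euler} gives
\[
\mathcal Dn_2\ge\sigma(m_1+Y)-7\kappa\varepsilon|W| .
\]

\emph{Drift of $Y$.} A bit of class $(2,0)$ has one violated clause. When that
clause is picked, a right bit is flipped with probability at least $2/3$. The
original bit is then left with no type 1 clause, and so is counted in $Y$. A bit
can leave the count only if it or one of its at most six neighbors is flipped,
and $\sum_cP_c(i)\le3$ for every bit. Hence
\[
\mathcal DY\ge\tfrac23m_2-21Y .
\]

Choose $\beta=\min(\sigma/42,1/2)$ and $\varepsilon=\beta/(21\kappa)$. Adding the
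two drifts gives $\mathcal DV\ge\beta|W|/3$. As $E\le N$, the mean increase of $V$
per flip is at least $\beta\eta/6$ whenever $\eta N\le V\le2\eta N$. Also
$|\Delta V|\le7$. Using $e^{-u}\le1-u+u^2$ for $|u|\le1$, we see that
Lemma~\ref{drift} applies with $\theta=\beta\eta/294$.

At the start, $n_2$ has mean $3N/8$, and each bit affects it by at most 3. By the
bounded differences inequality, $V\le N/4$ is exponentially unlikely. Taking
$\eta<1/8$, the chosen solution is reached within $T$ flips with probability at
most $Te^{-c'N}$, for some $c'>0$.

Finally, a random 3-regular matrix over GF(2) has a kernel of expected size
$O(1)$ (Theorem 3 of Ref.~\cite{Kaski}). So it is exponentially unlikely that
there are more than $e^{c'N/2}$ solutions, and a union bound over them proves
Theorem 2.\qed

\subsection{Wide clauses: proof of Theorem 3}

In this subsection $o(1)$ denotes a quantity that vanishes as $K\to\infty$, with
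$N\to\infty$ taken first. In the regular ensemble we call every bit heavy. Let
there be $N_h$ heavy bits, each of degree $D$, and $k$ heavy slots per clause, so
that $DN_h=kN$. Fix a solution, and let $\delta$ be the fraction of heavy bits
that are wrong. The energy depends only on the set of wrong bits, and not on
which solution was fixed. We use three facts.

(i) Apart from an exponentially unlikely event, for every set $S$ of clauses and
every set $U$ of heavy bits, the number of edges between them is within
$K^{-1/3}kN$ of $k|S||U|/N_h$. Indeed this number is hypergeometric, so a larger
deviation has probability at most $2\exp(-2K^{-2/3}kN)$~\cite{Hoeffding}, and
there are at most $4^N$ pairs of sets.

(ii) Fix a set of wrong bits with $\delta$ bounded away from 0 and 1, and fix
$0\le\gamma<1/2$. Then $E\le\gamma N$ has probability at most
$\exp\{N[h(\gamma)-\ln2+o(1)]\}$. This follows from the shuffling estimate,
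because with independent bits a clause is violated with probability
$[1\pm(1-2\delta)^k]/2$.

(iii) Apart from an exponentially unlikely event, there are at most $e^{o(1)N}$
solutions. For those with $\delta_1\le\delta\le1-\delta_1$, use (ii) with
$\gamma=0$ and Markov's inequality. The others number at most
$2e^{h(\delta_1)N}$, since in a solution the heavy bits determine the light ones.
Here $\delta_1>0$ is arbitrary.

\emph{Part (a).} We have
\[
\tfrac13\ln2+\tfrac23h(0.02)+h(1/8)<0.674<\ln2 .
\]
So, by (ii) and a union bound, we may assume that $E>N/8$ for every assignment
with $0.001\le\delta\le0.02$. Define
\[
V=\delta N_h-\frac{E}{D-4},\qquad V_1=0.001N_h,\qquad V_2=0.019N_h .
\]
For large $K$ we have $|\Delta V|\le3$, and $V_1\le V\le V_2$ implies that
$\delta$ is in the range above.

The energy term pays for the greedy moves. The light bit of a violated clause has
break count at most 2. So a heavy bit is chosen greedily only if its break count
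is also at most 2. Its flip then lowers $E$ by at least $D-4$, giving
$\Delta V\ge0$. Flipping a light bit changes $V$ by $o(1)$.

Now consider a random move, and apply (i) with $S$ the set of violated clauses.
Taking $U$ to be the wrong heavy bits shows that the move flips one of them with
probability at most $0.02+o(1)$. Next take $U$ to be the heavy bits that lie in
fewer than $(1/8-K^{-1/6})D$ violated clauses. Comparison with (i) gives
$|U|\le K^{-1/6}N_h$, so the move flips a bit of $U$ with probability $o(1)$.

Flipping any other heavy bit raises $E$ by at most $[3/4+o(1)]D$. Thus
$\Delta V\ge1/4-o(1)$ if that bit was right, and $\Delta V\ge-7/4-o(1)$ if it was
wrong. With $\theta=3/2$ we find, for large $K$,
\[
\langle e^{-\theta\Delta V}\rangle\le(1-p)+p\,e^{-3/8}(0.98+0.02e^3)+o(1)
\le1-0.05p+o(1)<1 .
\]
Lemma~\ref{drift} applies, with $\theta(V_2-V_1)=0.018N$. A run starts with
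$\delta\le0.02$ with probability at most $e^{-0.39N}$. A union bound over the
solutions, using (iii), proves (a).

\emph{Part (b).} Take a small $\epsilon'>0$ and put
$\varphi(\delta)=p(1-\delta)-\epsilon'$. Define $\delta_2<1/2$ by
$\varphi(\delta_2)=1/2+\epsilon'$, and choose $\gamma>0$ with
$h(\gamma)+h(\delta_2)<\ln2$. By (ii) we may assume that $E>\gamma N$ whenever
$\epsilon'\le\delta\le\delta_2$. In this range, (i) shows that the random moves
alone increase $\delta$ with probability at least $\varphi+\epsilon'/2$ per step.
Let
\[
V=N\int_0^\delta\max\Big\{0,\ \ln\frac{\varphi(u)}{1-\varphi(u)}\Big\}\,du .
\]
If the probability of increasing $\delta$ were exactly $\varphi$, we would have
$\langle e^{-\Delta V}\rangle=1+O(1/N)$. The surplus $\epsilon'/2$ makes this
less than 1, so Lemma~\ref{drift} applies with $\theta=1$. As $\epsilon'\to0$,
\[
\frac{V(\delta_2)-V(\epsilon')}{N}\to
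\frac1p\int_{1/2}^p\ln\frac{u}{1-u}\,du=\mu_p .
\]
A run starts with $\delta\le\delta_2$ with probability at most
$e^{-[\ln2-h(\delta_2)]N}$. A union bound using (iii) proves (b).

\emph{Part (c).} If $n$ bits equal 1, then at least $n-M$ of the two-bit cnf
clauses are violated, and at most $M$ of the others. So while $n>4M$, a step
lowers $n$ with probability at least $3/4$. From any state, the run therefore
reaches $n\le4M$ within $2N$ flips on average.

A solution has at most $M$ ones, so it is then at most $5M$ flips away. Each step
moves towards it with probability at least $p/K$, as in Sch\"oning's
argument~\cite{Schoning}. Repeating this trial until it succeeds bounds the mean
time by
\[
(2N+5M)(K/p)^{5M}=e^{o(1)N}.
\]
This proves Theorem 3.\qed

It remains to check that (c) covers the satisfiable phase of locked 1-in-$K$ SAT.
Count single solutions in the way that led to Eq.~\eqref{s}, with weight $2^{-d}$
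for a bit equal to 1. The logarithm of their expected number, divided by $N$, is
asymptotically at most
\[
\sum_dP_d2^{-d}+\alpha\ln(2K)-K\alpha\,h(1/K)\le O(e^{-K\alpha/2})-\alpha/4 .
\]
For large $K$ this is negative whenever $\alpha\ge3\ln K/K$.

\section{Conclusions}
\label{sec:conclusions}

We have proved that WalkSAT with any linear cutoff needs exponential time on all
four locked ensembles of Ref.~\cite{GY}, however the noise is tuned. For
3-regular 3-XORSAT, the hardest of them in the simulations, the cutoff is not
needed when $p>27/32$. For wide clauses, XORSAT can be exponentially harder than
the NP-complete 1-in-$K$ problem at any fixed positive noise. On regular XORSAT
the exponent of the pure random walk is at least $\ln2-o(1)$ as $K$ grows.

Some of the numerical picture remains unproved. We have no bound for unlimited
runs at $p=1/2$ on the ensembles of Ref.~\cite{GY}, and we have not treated the
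unlocked Exact Cover ensemble. The constants $c$ in Theorems 1 and 2 are far too
small to compare with the measured exponents, so the ordering of the models with
three or four bits per clause still rests on simulation.

\end{document}
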